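\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\fm{{\mathfrak m}}
\def\cy{{\mathrm{cyc}}}
\def\der{{\mathrm{Der}}}
\def\rJ{{\mathrm J}}
\def\Lm{{\Lambda}}

\title{A short proof of the noncommutative Mather--Yau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Zhou proved that a complex potential of order at least three on a finite quiver, with finite dimensional Jacobi algebra, can be recovered up to right equivalence from this algebra and its own class in the $0$-th Hochschild homology. We give a short self-contained proof, based on the Leibniz rule, linear algebra and one linear differential equation. It requires no finite determinacy, no commutative algebra and no theory of Lie group orbits. The only finiteness it uses is that the loops of the quiver are nilpotent in the Jacobi algebra. Thus on a quiver without loops the theorem holds with no finiteness assumption.
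\end{abstract}

\section{Introduction}

An isolated complex hypersurface singularity can be reconstructed from its Tyurina algebra. This theorem of Mather and Yau \cite{MY} has been extended to large classes of non-isolated singularities by Gaffney and Hauser \cite{GH}, and to formal power series over other fields by Greuel and Pham \cite{GP}.

The subject of this paper is the noncommutative version, due to Hua and Zhou. Here functions are replaced by \emph{potentials} on a finite quiver $Q$, that is, formal complex linear combinations of cycles up to rotation. A potential $\Phi$ has a \emph{Jacobi algebra} $\Lm(\Phi)$, and it defines a class $[\Phi]$ in the quotient $\Lm(\Phi)_\cy$ of that algebra by the closed span of the commutators. Two potentials are \emph{right equivalent} if a formal change of the arrows takes one to the other (see Definition \ref{def}).

\begin{maintheorem}[{\cite[Theorem A]{HZ}}]\label{A}
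Suppose that $\Phi$ and $\Psi$ are potentials of order $\geq 3$ on a finite quiver $Q$, with finite dimensional Jacobi algebras. They are right equivalent if and only if some $\CC Q_0$-algebra isomorphism $\Lm(\Phi)\to\Lm(\Psi)$ takes $[\Phi]$ to $[\Psi]$.
\end{maintheorem}

Our aim is a simpler proof, and the one we give yields more.

\begin{maintheorem}[Theorem \ref{ncMY}]\label{B}
Theorem \ref{A} remains true if, instead of finite dimensionality, one only assumes that every loop of $Q$ is nilpotent in $\Lm(\Psi)$.
\end{maintheorem}

By a loop we mean a single arrow from a node to itself. The assumption is therefore empty for quivers without loops, such as those of cluster theory. It cannot be omitted in general (Example \ref{example}).

Let us compare the two proofs. Both begin by lifting the given isomorphism. One may then assume that $\Phi$ and $\Psi$ have the same Jacobi ideal $J$, and that $\Theta=\Psi-\Phi$ equals $\xi\Phi$ for a derivation $\xi$. From here the proof in \cite{HZ} has three stages.
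\begin{enumerate}
\item[(i)] The constant term of $\xi$ is shown to vanish by abelianizing and restricting to formal curves. These are produced by dimension theory, finiteness of normalization and Cohen's structure theorem \cite[3.12, 3.13]{HZ}.
\item[(ii)] A finite determinacy theorem is proved by integrating derivations over the ring of entire functions. It moves the problem to a jet space \cite[3.16--3.19]{HZ}.
\item[(iii)] The tangent spaces of the orbits in the jet space are computed, and Mather's lemma on Lie group actions is applied \cite[Section 3.5]{HZ}.
\end{enumerate}
Hua and Keller obtained a version of the theorem for analytic potentials \cite[Theorem 4.5]{HK}. Recently Hua and Zhou gave an algebraic proof of finite determinacy \cite[Corollary 4.9]{HZ26}. It can be substituted for (ii), but this leaves (i) and (iii) in place. We know of no other proof of Theorem \ref{A}.

We replace the three stages by two observations. First, the chain rule shows that $\xi$ preserves $J$. If $a$ is a loop and $a^r\in J$, then $\xi^r(a^r)\in J$, and this forces the constant term of $\xi(a)$ to vanish. Second, expressing the cyclic derivatives of $\Theta$ through those of $\Phi$ gives a linear operator $M$ on derivations with $\eta\Theta=(M\eta)\Phi$ for all $\eta$. The equation $\xi_\lambda(\Phi+\lambda\Theta)=\Theta$ then has the explicit solution
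\[
\xi_\lambda=(1+\lambda M)^{-1}\xi
\]
for all but finitely many $\lambda\in\CC$. The flow of $\xi_\lambda$ carries $\Phi$ to $\Phi+\lambda\Theta$, and by symmetry the generic member of this pencil is also equivalent to $\Psi$. Finite determinacy is not used; it comes out as a corollary.

Several ingredients are borrowed. The initial reduction and the use of a pencil come from \cite{MY,HZ}. Trivializing a family by a flow is the homotopy method of Moser and Mather \cite{Mo,Ma}, which was applied to potentials in \cite[Lemma 3.18]{HZ} and in \cite{HK}. In the commutative case, integration along the pencil without finite determinacy goes back to Gaffney and Hauser \cite{GH} (see also \cite[Theorem I.2.26]{GLS}), and it is a familiar principle there that a vector field tangent to an isolated singular locus vanishes on it. The computation of $\xi^r(a^r)$ is the classical reason why derivations preserve the radical of a finite dimensional algebra in characteristic zero; compare \cite{Ho}. Our contribution is to make these ideas apply directly to potentials, through the two observations above, although derivations of a path algebra do not form a module over it.

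Section \ref{sec:pre} sets up the notation and proves three standard lemmas. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:proof}. Section \ref{sec:app} contains consequences and the example, none of which is needed for the proof.

\section{Preliminaries}\label{sec:pre}

The material of this section is standard; see \cite{DWZ,HZ,HZ26}. We include the proofs so that the paper can be checked without these sources.

\subsection{Potentials and Jacobi algebras}

Let $Q$ be a finite quiver with nodes $Q_0$, arrows $Q_1$, and source and target maps $s,t$. Paths are composed from left to right, $e_i$ is the trivial path at the node $i$, and $l=\CC Q_0$ is the span of the $e_i$. The complete path algebra $A=\widehat{\CC Q}$ consists of all formal series $f=\sum_w f[w]\,w$, where $w$ runs over paths and $f[w]\in\CC$. Let $\fm$ be the ideal generated by the arrows, so that $\fm^n$ consists of the series with no terms of length $<n$. We give $A$ and its quotients the $\fm$-adic topology. Since $1+\fm$ consists of units and $A/\fm=l$, the ideal $\fm$ is the Jacobson radical of $A$. In particular, automorphisms of $A$ preserve $\fm$ and are continuous.

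For $B=A$ or a quotient algebra of $A$, put $B_\cy=B/[B,B]^{cl}$, where $cl$ denotes closure. Let $\pi:A\to A_\cy$ be the projection. The elements of $A_\cy$ are the \emph{potentials}, and those of $\pi(\fm^n)$ are said to have \emph{order} $\geq n$. The \emph{cyclic derivative} along an arrow $a$ is the continuous linear map
\[
D_a:A_\cy\to e_{t(a)}Ae_{s(a)},\qquad D_a\pi(w)=\sum_{w=paq}qp .
\]
In words, it cuts a cycle open at each occurrence of $a$.

\begin{definition}\label{def}
The \emph{Jacobi ideal} $\rJ(\Phi)$ of a potential $\Phi$ is the closure of the two-sided ideal generated by the $D_a\Phi$, $a\in Q_1$. The \emph{Jacobi algebra} is $\Lm(\Phi)=A/\rJ(\Phi)$, and $[\Phi]$ is the image of $\Phi$ in $\Lm(\Phi)_\cy$. We write $\Phi\sim\Psi$, and speak of \emph{right equivalence}, if $H\Phi=\Psi$ for an $l$-algebra automorphism $H$ of $A$.
\end{definition}

Let $\der$ be the space of continuous derivations of $A$ that vanish on $l$. An element $\xi\in\der$ amounts to an arbitrary choice of values $\xi(a)\in e_{s(a)}Ae_{t(a)}$, $a\in Q_1$. Let $\der^n$ be the subspace where all these values lie in $\fm^n$. It has finite codimension, and the elements of $\der^1$ preserve every power of $\fm$. Derivations act on potentials by $\xi\pi(f)=\pi(\xi(f))$. The Leibniz rule and rotation of cycles give
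\begin{equation}\label{action}
\xi\Phi=\pi\Big(\sum_{a\in Q_1}\xi(a)\,D_a\Phi\Big).
\end{equation}

\subsection{Three lemmas on complete path algebras}

\begin{lemma}\label{closed}
Let $\Phi$ be a potential.
\begin{enumerate}
\item[$(1)$] The ideal $\rJ(\Phi)$ consists of the possibly infinite sums
\begin{equation}\label{sums}
\sum_{b,u,v}c^{b}_{uv}\;u\,(D_b\Phi)\,v,\qquad c^b_{uv}\in\CC,
\end{equation}
over arrows $b$ and paths $u,v$ with $t(u)=t(b)$ and $s(v)=s(b)$.
\item[$(2)$] The kernel of $A_\cy\to\Lm(\Phi)_\cy$ is $\{\xi\Phi\mid\xi\in\der\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F:\CC^X\to\CC^Y$ be a linear map such that each coordinate of $F(x)$ involves only finitely many coordinates of $x$. Then $F$ is the transpose of a linear map $G:\CC^{\oplus Y}\to\CC^{\oplus X}$. So its image is the annihilator of $\ker G$, which is closed in the product topology ($\CC$ being discrete).

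It follows that the sums \eqref{sums} form a closed subspace of $A$. This subspace is dense in $\rJ(\Phi)$, which proves (1). Likewise, $\xi\mapsto\xi\Phi$ has closed image. This image is $\pi(\rJ(\Phi))$ by \eqref{action}, because $\pi$ sends \eqref{sums} to $\xi\Phi$ with $\xi(b)=\sum_{u,v}c^b_{uv}\,vu$. The kernel in (2) is the closure of $\pi(\rJ(\Phi))$, so (2) follows.
\end{proof}

\begin{lemma}[Chain rule]\label{chain}
Let $\Phi$ be a potential, $H$ an $l$-algebra automorphism of $A$ and $\xi\in\der$. For every arrow $b$,
\begin{align}
D_b(H\Phi)&=\sum_{a,p,q}H(a)[pbq]\cdot q\,H(D_a\Phi)\,p,\label{chainH}\\
D_b(\xi\Phi)&=\xi(D_b\Phi)+\sum_{a,p,q}\xi(a)[pbq]\cdot q\,(D_a\Phi)\,p,\label{chainxi}
\end{align}
where $a$ runs over arrows and $p,q$ over paths such that $pbq$ is a path. Moreover, $\rJ(H\Phi)=H(\rJ(\Phi))$.
\end{lemma}

\begin{proof}
By linearity and continuity we may take $\Phi=\pi(a_1\cdots a_n)$ for a cycle $a_1\cdots a_n$. Put $w_i=a_{i+1}\cdots a_na_1\cdots a_{i-1}$, so that $D_a\Phi=\sum_{a_i=a}w_i$.

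An occurrence of $b$ in $H(a_1)\cdots H(a_n)$ lies in a term $pbq$ of some factor $H(a_i)$, and cutting there gives $qH(w_i)p$. This proves \eqref{chainH}. An occurrence of $b$ in $a_1\cdots\xi(a_i)\cdots a_n$ either lies in a term $pbq$ of $\xi(a_i)$, or is a letter $a_j$ with $j\neq i$. A cut of the first kind gives $qw_ip$. For fixed $j$, the cuts of the second kind add up over $i$ to $\xi(w_j)$. This proves \eqref{chainxi}.

For arbitrary $\Phi$, the ideal $H(\rJ(\Phi))$ is closed, so \eqref{chainH} gives $\rJ(H\Phi)\subseteq H(\rJ(\Phi))$. The same statement for $H^{-1}$ and $H\Phi$ gives the opposite inclusion.
\end{proof}

\begin{lemma}[Lifting]\label{lift}
Let $I,I'\subseteq\fm^2$ be closed ideals. Every $l$-algebra isomorphism $\gamma:A/I\to A/I'$ is induced by an $l$-algebra automorphism $H$ of $A$ with $H(I)=I'$.
\end{lemma}

\begin{proof}
The map $\gamma$ takes the radical $\fm/I$ onto the radical $\fm/I'$. So it is continuous and induces an automorphism of $\fm/\fm^2$. For each arrow $a$, choose a lift $H(a)\in e_{s(a)}\fm e_{t(a)}$ of $\gamma(a+I)$. This defines a continuous $l$-algebra endomorphism $H$ of $A$. The identity $H(f)+I'=\gamma(f+I)$ holds for paths, and hence for all $f$ since $I'$ is closed. Now $H$ is bijective on $\fm/\fm^2$, hence on each $\fm^n/\fm^{n+1}=(\fm/\fm^2)^{\otimes_l n}$, hence on $A$ by completeness. Finally $H^{-1}(I')=I$, because $\gamma$ is injective.
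\end{proof}

\section{Noncommutative Mather--Yau theorem}\label{sec:proof}

\subsection{Statement of the theorem}

\begin{theorem}\label{ncMY}
Let $\Phi$ and $\Psi$ be potentials of order $\geq3$ on a finite quiver $Q$. Assume that every loop of $Q$ is nilpotent in $\Lm(\Psi)$. Then each of the following conditions implies the other.
\begin{enumerate}
\item[$(1)$] For some $l$-algebra isomorphism $\gamma:\Lm(\Phi)\to\Lm(\Psi)$, the induced map $\gamma_*:\Lm(\Phi)_\cy\to\Lm(\Psi)_\cy$ takes $[\Phi]$ to $[\Psi]$.
\item[$(2)$] $\Phi\sim\Psi$.
\end{enumerate}
\end{theorem}

If $\Lm(\Psi)$ is finite dimensional, then its radical $\fm/\rJ(\Psi)$ is nilpotent. So Theorem \ref{A} is a special case. The proof, given in Section \ref{sec:end}, rests on the next two propositions.

\subsection{Derivations preserving the Jacobi ideal}

\begin{prop}\label{origin}
Let $\Phi$ be a potential whose Jacobi ideal $J$ lies in $\fm$ and contains a power of every loop. If $\xi\in\der$ satisfies $\rJ(\xi\Phi)\subseteq J$, then $\xi\in\der^1$.
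\end{prop}

\begin{proof}
By \eqref{chainxi}, $\xi(D_b\Phi)\in J$ for every arrow $b$. The Leibniz rule and continuity then give $\xi(J)\subseteq J$.

If an arrow $a$ is not a loop, then $\xi(a)\in e_{s(a)}Ae_{t(a)}\subseteq\fm$. Let $a$ be a loop at $i$, with $a^r\in J$ and $\xi(a)\equiv c\,e_i \pmod\fm$. Expand $\xi^r(a^r)$ by the Leibniz rule. Every term in which some factor $a$ is not differentiated lies in $\fm$. In the other $r!$ terms each factor is differentiated exactly once. Hence
\[
\xi^r(a^r)\equiv r!\,\xi(a)^r\equiv r!\,c^r e_i\pmod\fm .
\]
The left side lies in $J\subseteq\fm$, so $c=0$.
\end{proof}

\subsection{Generic triviality of pencils}

Let $\Phi$ and $\Theta$ be any potentials with $\rJ(\Theta)\subseteq\rJ(\Phi)$. By Lemma \ref{closed}(1) we can choose expansions
\begin{equation}\label{expand}
D_a\Theta=\sum_{b,u,v}c^{ab}_{uv}\;u\,(D_b\Phi)\,v,\qquad a\in Q_1 .
\end{equation}
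Since $D_a\Theta\in e_{t(a)}Ae_{s(a)}$, we keep only the terms in which $u$ goes from $t(a)$ to $t(b)$ and $v$ goes from $s(b)$ to $s(a)$. Let $c^{ab}$ be the coefficient for which $u$ and $v$ are both trivial, or $0$ if there is no such term. These numbers form a $Q_1\times Q_1$ matrix $C$.

\begin{prop}\label{pencil}
Suppose in addition that $\Theta=\xi\Phi$ with $\xi\in\der^1$. Then $\Phi+\lambda\Theta\sim\Phi$ for every $\lambda$ in the cofinite set
\[
U=\{\lambda\in\CC\mid\det(1+\lambda C)\neq0\}.
\]
\end{prop}

\begin{proof}
Define a linear operator $M$ on $\der$ by
\[
(M\eta)(b)=\sum_{a,u,v}c^{ab}_{uv}\;v\,\eta(a)\,u,\qquad b\in Q_1 .
\]
By \eqref{action}, \eqref{expand} and rotation of $v$ to the front,
\[
\eta\Theta=\pi\Big(\sum_{a,b,u,v}c^{ab}_{uv}\;\eta(a)\,u\,(D_b\Phi)\,v\Big)=(M\eta)\Phi
\qquad\text{for all }\eta\in\der .
\]
The operator $M$ preserves each $\der^n$, and on $\der^n/\der^{n+1}$ it is given by $(M\eta)(b)=\sum_a c^{ab}\eta(a)$. So for $\lambda\in U$ the operator $1+\lambda M$ is injective on these quotients. It is therefore invertible on each of the finite dimensional spaces $\der^1/\der^n$, and hence on their inverse limit $\der^1$. Put $\xi_\lambda=(1+\lambda M)^{-1}\xi\in\der^1$. By Cramer's rule its coefficients are holomorphic functions of $\lambda\in U$, and
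\begin{equation}\label{key}
\xi_\lambda(\Phi+\lambda\Theta)=(\xi_\lambda+\lambda M\xi_\lambda)\Phi=\xi\Phi=\Theta .
\end{equation}

It remains to integrate. Join $0$ to a given point of $U$ by a smooth path $\lambda:[0,1]\to U$, and put $\eta_\tau=\lambda'(\tau)\,\xi_{\lambda(\tau)}$. Fix $n\geq1$. As $\eta_\tau\in\der^1$, it acts on the finite dimensional algebra $A/\fm^n$. Let $H_\tau\in\mathrm{GL}(A/\fm^n)$, with $H_0=\mathrm{Id}$, be the fundamental solution of the linear differential equation
\begin{equation}\label{ode}
x'(\tau)=\eta_\tau\big(x(\tau)\big),\qquad 0\leq\tau\leq1 .
\end{equation}
Solutions with the same initial value coincide. By the Leibniz rule this applies to $H_\tau(fg)$ and $H_\tau(f)H_\tau(g)$, and it also applies to $H_\tau(e_i)$ and $e_i$. So $H_\tau$ is an $l$-algebra automorphism. Next, \eqref{ode} induces a linear equation on $(A/\fm^n)_\cy=A_\cy/\pi(\fm^n)$. It is solved by $H_\tau\Phi$ and, in view of \eqref{key}, by $\Phi+\lambda(\tau)\Theta$. Both start at $\Phi$, so
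\[
H_1\Phi\equiv\Phi+\lambda(1)\Theta\pmod{\pi(\fm^n)} .
\]
By uniqueness once more, the automorphisms $H_1$ for different $n$ are compatible. Their inverse limit is an $l$-algebra automorphism of $A$ that takes $\Phi$ to $\Phi+\lambda(1)\Theta$.
\end{proof}

\subsection{Proof of the theorem (Theorem \ref{ncMY})}\label{sec:end}

\begin{proof}
If $H\Phi=\Psi$, then $H(\rJ(\Phi))=\rJ(\Psi)$ by Lemma \ref{chain}, and the isomorphism induced by $H$ satisfies (1).

Conversely, assume (1). Both Jacobi ideals lie in $\fm^2$, so Lemma \ref{lift} lifts $\gamma$ to an automorphism $H$. By Lemma \ref{chain}, $\rJ(H\Phi)=H(\rJ(\Phi))=\rJ(\Psi)$. The image of $H\Phi$ in $\Lm(\Psi)_\cy$ is $\gamma_*[\Phi]=[\Psi]$. After replacing $\Phi$ by $H\Phi$, we may thus assume that
\[
\rJ(\Phi)=\rJ(\Psi)=:J\qquad\text{and}\qquad\Theta:=\Psi-\Phi\ \text{ maps to zero in }(A/J)_\cy .
\]
By Lemma \ref{closed}(2), applied to $\Phi$ and to $\Psi$, there are $\xi,\zeta\in\der$ with $\Theta=\xi\Phi=\zeta\Psi$. Since $D_a\Theta=D_a\Psi-D_a\Phi$, we have $\rJ(\Theta)\subseteq J$. Hence $\xi,\zeta\in\der^1$ by Proposition \ref{origin}. Now apply Proposition \ref{pencil} to the pairs $(\Phi,\Theta)$ and $(\Psi,\Theta)$. For all but finitely many $\lambda\in\CC$ we obtain
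\[
\Phi\ \sim\ \Phi+\lambda\Theta\ =\ \Psi+(\lambda-1)\Theta\ \sim\ \Psi. \qedhere
\]
\end{proof}

\section{Applications and an example}\label{sec:app}

The case $C=0$ of Proposition \ref{pencil} recovers the finite determinacy theorem \cite[Theorem 3.16]{HZ}, with the same bound.

\begin{corollary}[Finite determinacy]
If $\fm^r\subseteq\rJ(\Phi)$, then $\Phi+\Theta\sim\Phi$ for every $\Theta\in\pi(\fm^{r+2})$.
\end{corollary}

\begin{proof}
An element of $\fm^{r+1}$ has the form $\sum_{a\in Q_1}af_a$ with $f_a\in\fm^r\subseteq\rJ(\Phi)$. So it has an expansion \eqref{sums} in which every $u$ has positive length. For a representative of $\Theta$ this gives $\Theta=\xi\Phi$ with $\xi(b)=\sum c^b_{uv}\,vu\in\fm$. For the elements $D_a\Theta\in\fm^{r+1}$ it gives expansions \eqref{expand} with $C=0$. Take $\lambda=1$ in Proposition \ref{pencil}.
\end{proof}

\begin{remark}
By \cite[Lemma 2.9]{KY}, right equivalent potentials have isomorphic complete Ginzburg dg-algebras. Hence, under the assumptions of Theorem \ref{ncMY}, condition (1) implies that the complete Ginzburg dg-algebras of $\Phi$ and $\Psi$ are isomorphic. For finite dimensional Jacobi algebras this is contained in \cite[Theorem 4.3]{HZ}.
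\end{remark}

The assumption on loops was used only in Proposition \ref{origin}. The next example shows that it cannot be dropped. Its mechanism, a family that is trivial only if the origin may move, is taken from the commutative counterexample of Gaffney and Hauser \cite{GH}.

\begin{example}\label{example}
Let $Q$ have one node and three loops $x,y,z$, and put
\[
\Phi=\pi\big(\exp(z)\,(x^3+y^3+xyxy)\big),\qquad\Psi=2\Phi .
\]
The two potentials have the same Jacobi ideal. The derivation with $\xi(x)=\xi(y)=0$ and $\xi(z)=1$ satisfies $\xi\Phi=\Phi$, so $[\Phi]=[\Psi]=0$. Thus condition (1) holds with $\gamma=\mathrm{Id}$.

Suppose that $H\Phi=2\Phi$. Let $X,Y,Z$ be the linear parts of $H(x),H(y),H(z)$, and let $P,R$ be the quadratic parts of $H(x),H(y)$. If we let the variables commute, the terms of degree three give $X^3+Y^3=2x^3+2y^3$. Differentiation shows that the span of $X^2,Y^2$ contains $x^2$ and $y^2$, and so equals their span. It follows that $\{X,Y\}=\{\alpha x,\beta y\}$ with $\alpha^3=\beta^3=2$. Back in $A_\cy$, the part of $H\Phi$ of degree four is
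\[
\pi\big(3X^2P+3Y^2R+Z(X^3+Y^3)+XYXY\big).
\]
Only the last summand contributes to the coefficient of $\pi(xyxy)$, since all other terms contain $x^2$ or $y^2$. Hence $\alpha^2\beta^2=2$, and cubing gives $16=8$. So $\Phi$ and $\Psi$ are not right equivalent.
\end{example}

\end{document}
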